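\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}

\title{Generic mean curvature flow in $\RR^3$ via linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short topological proof of Huisken's genericity conjecture for mean curvature flow in $\RR^3$, a theorem of Chodosh--Choi--Mantoulidis--Schulze and Bamler--Kleiner. Like the earlier proofs, it uses the Bamler--Kleiner multiplicity-one theorem at the first nongeneric time. The genus-drop and density-drop theorems are replaced by the computation of one linking number. The argument also gives a sharp count: in a foliation by closed surfaces of genus $g$, at most $g$ leaves develop a singularity other than a multiplicity-one sphere or cylinder.
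\end{abstract}

\maketitle

\section{Introduction}

Surfaces $M(t) \subset \RR^3$ move by mean curvature flow if their normal velocity equals their mean curvature vector:
\[ \left(\tfrac{\partial}{\partial t} \bx\right)^\perp = \bH_{M(t)}(\bx). \]
A closed embedded surface can flow smoothly only for a finite time. We continue the flow past that time as a cyclic, unit-regular, integral Brakke flow; the terminology is reviewed in Section \ref{sec:background}.

Huisken conjectured that, for a generic initial surface, all singularities are modeled on spheres and cylinders \cite[\#8]{Ilm03}. Colding--Minicozzi \cite{CM12} showed that these are the only stable singularity models. Chodosh--Choi--Mantoulidis--Schulze \cite{CCMSa} and Chodosh--Choi--Schulze \cite{CCS} reduced the conjecture to Ilmanen's multiplicity-one conjecture, which Bamler--Kleiner then proved \cite{BK}. Later, Chodosh--Choi--Mantoulidis--Schulze found a much shorter reduction \cite{CCMSb}. Our purpose is to give a simpler proof of their theorem.

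\begin{theorem}[{\cite[Theorem 1.1]{CCMSb}}] \label{theo:main}
Every closed embedded surface $M^\circ \subset \RR^3$ admits arbitrarily small $C^\infty$ graphs $M$ over it with the following property:
\begin{equation} \label{eq:good} \tag{$\dagger$}
\begin{gathered}
\text{all singularities of all cyclic unit-regular integral Brakke flows} \\
\text{starting at $M$ are multiplicity-one spheres or cylinders.}
\end{gathered}
\end{equation}
\end{theorem}

The proof gives more. Let $\Phi : M^\circ \times [-1,1] \to \RR^3$ be a smooth embedding such that $\Phi(\cdot,0)$ is the inclusion and $\partial_s \Phi(\cdot,0)$ points out of the compact domain bounded by $M^\circ$. We call the surfaces $M_s := \Phi(M^\circ \times \{s\})$ a \emph{foliation around $M^\circ$}. Surfaces may be disconnected, in which case the genus is summed over the components.

\begin{theorem} \label{theo:count}
If $M^\circ$ has genus $g$ and $(M_s)$ is any foliation around $M^\circ$, then $M_s$ satisfies \eqref{eq:good} for all but at most $g$ values of $s \in (-1,1)$.
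\end{theorem}

\begin{remark}
The bound is attained for $g=1$ by any foliation around Angenent's shrinking torus \cite{Ang92}. It is attained for every $g$ by a disjoint union of $g$ such foliations, parametrized so that the shrinking tori occur at distinct values of $s$. By Theorem \ref{theo:generic}(a) below, it also follows that at most $g$ of the leaves $M_s$, $s \in (-1,1)$, fatten under level set flow.
\end{remark}

\subsection{Other works}

The idea of flowing a whole foliation, and of stopping each flow at its first nongeneric time, is taken from \cite{CCMSa, CCMSb}. Brendle's classification of genus-zero shrinkers \cite{Bre16} and White's results on the complement of a level set flow \cite{Whi95} were first brought to bear on this problem in \cite{CCMSa, CCS}.

Our method is closest to that of Chu--Sun \cite{CS25}. Using \cite{Whi95}, they follow homology classes inside and outside a moving surface. They show that a family of tori which passes from an inward neck pinch to an outward one must contain a flow with a nongeneric singularity, an idea that they report was also known to Edelen and White. Related constructions of shrinkers appear in \cite{IW24, HMW25}. We prove a kind of converse: along a foliation, every nongeneric singularity forces a homological transition, and no transition can be undone.

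Finer genericity theorems, in which the cylindrical singularities are made nondegenerate, have recently been obtained in \cite{Sze26, DHS26}.

\subsection{The genus-drop and density-drop approaches}

Both earlier proofs blow up the flows of \emph{nearby} leaves at a nongeneric singular point of a given leaf. This produces an ancient flow on one side of a shrinker. In \cite{CCMSa, CCS} such ancient flows are classified, and it is deduced that the nearby leaves lose genus. In \cite{CCMSb} the ancient flows are shown to have density smaller than that of the shrinker by a uniform amount, away from the spacetime origin. The first nongeneric points are then sorted by density and shown to be isolated within each class.

\subsection{The linking approach}

Fix the compact domain $K$ bounded by the innermost leaf. Let $V_s \subset H_1(K;\ZZ_2)$ consist of the classes that bound in the spacetime region enclosed by the flow of $M_s$. These subspaces increase with $s$, so they jump at most $g$ times.

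Suppose that the flow of $M_s$ has a nongeneric singularity. At the first one, the shrinker has a handle. Just before the singular time we therefore find two tiny linked loops, one inside the surface and one outside. White's theorem carries them back to time zero, where they are still linked. Because the loops were tiny, the inner one bounds inside the flow of a slightly larger leaf, and the outer one bounds outside the flow of a slightly smaller leaf. Linked loops cannot bound disjoint chains in a half-space of $\RR^4$, so the inner loop does not bound inside the flow of the smaller leaf. Hence $V_s$ jumps at $s$.

\subsection{Comparison}

We take no limits of nearby flows, so one-sided ancient flows never appear. In addition to the density-drop theorem itself, this removes the results on which its proof rests: the compactness theorem for shrinkers, the Frankel theorem and the strong maximum principle for stationary varifolds, and the characterization of spheres and cylinders by translates of their spacetime tracks.

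The results we do quote are listed in Section \ref{sec:ingredients}. Some are deep, but each concerns a single initial surface or a single shrinker. All of them come from works on which \cite{CCMSb} also depends. (There, \cite{Bre16} enters through the entropy gap and \cite{Whi95} through genus monotonicity.) On the other hand, our argument is special to surfaces, and it does not describe the nearby flows as \cite{CCMSa, CCS} do.

\subsection{Organization}

Section \ref{sec:background} fixes notation and recalls a standard fact about linking numbers. Section \ref{sec:ingredients} states the quoted results. Section \ref{sec:proof} contains the proof.

\section{Background} \label{sec:background}

\subsection{Brakke flows}

We use two-dimensional integral Brakke flows $\cM = (\mu(t))_{t \geq 0}$ in $\RR^3$, as in \cite{Bra78, Ilm94}. Such a flow \emph{starts at $M$} if $\mu(0) = \cH^2 \lfloor M$. We write $\supp \cM$ for its spacetime support, which is compact when $M$ is, and $\Theta_\cM(X)$ for its Gaussian density at $X = (\bx,t)$. The density is upper semicontinuous, by Huisken's monotonicity formula \cite{Hui90, Ilm95}.

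A point of $\supp \cM$ with $t>0$ is \emph{regular} if $\cM$ is a smooth multiplicity-one flow in a spacetime neighborhood of it, and \emph{singular} otherwise. The flow is \emph{unit-regular} if all points of density one are regular. It is \emph{cyclic} if, for almost every $t$, the mod $2$ flat chain associated to $\mu(t)$ has no boundary \cite{Whi09}. A unit-regular flow starting at a closed embedded surface has no singular points for a short time.

\subsection{Shrinkers and generic singular points}

A \emph{shrinker} is a smooth, properly embedded surface $\Sigma \subset \RR^3$ such that $t \mapsto \sqrt{-t}\,\Sigma$, $t<0$, is a mean curvature flow. A \emph{tangent flow} to $\cM$ at $(\bx_0,t_0)$ is a limit of the images of $\cM$ under the maps
\[ (\bx,t) \mapsto \big(\lambda_i^{-1}(\bx - \bx_0),\, \lambda_i^{-2}(t-t_0)\big), \qquad \lambda_i \searrow 0. \]
It is \emph{modeled on $\Sigma$} if it equals $\sqrt{-t}\,\Sigma$, with multiplicity one, for $t<0$. If this happens and $\cM$ is unit-regular, the convergence is smooth on compact subsets of $\{t<0\}$ by the local regularity theorem \cite{Bra78, Whi05}.

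A singular point is \emph{generic} if each tangent flow there is modeled on $\SS^2(2)$ or on a rotation of $\SS^1(\sqrt2) \times \RR$, and \emph{nongeneric} otherwise. Property \eqref{eq:good} says that all singular points are generic.

\subsection{Level set flow}

Fix a foliation $(M_s)$ around $M^\circ$ for the rest of the paper, and let $K_s$ be the compact domain with boundary $M_s$. Define a continuous function $u_0$ on $\RR^3$ by
\[ u_0 = -1 \text{ on } K_{-1}, \qquad u_0 = s \text{ on } M_s, \qquad u_0 = 1 \text{ on } \RR^3 \setminus K_1. \]
Let $u : \RR^3 \times [0,\infty) \to \RR$ be the continuous viscosity solution of the level set equation $\partial_t u = |\nabla u| \operatorname{div}(\nabla u/|\nabla u|)$ with initial value $u_0$ \cite{CGG91, ES91}. Sets such as $\{u<s\}$, and their boundaries, are always taken in $\RR^3 \times [0,\infty)$.

For $s \in (-1,1)$, the set $\{u=s\}$ is the spacetime track of the level set flow of $M_s$. The sets $\partial\{u>s\}$ and $\partial\{u<s\}$ are the \emph{outer} and \emph{inner flows} of $M_s$. The outer flow is the support of a cyclic unit-regular integral Brakke flow starting at $M_s$; see \cite[Appendix B]{HW20} and \cite{CHH22}. We fix such a flow $\cM_s$ and set
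\[ T_s := \inf \{ t : \cM_s \text{ has a nongeneric singular point at time } t \} \in (0,\infty]. \]

\subsection{Linking numbers}

Chains are compact, and all chains and homology groups have $\ZZ_2$ coefficients. Chains are called disjoint if their supports are. The linking number $\lk(a,b) \in \ZZ_2$ of disjoint $1$-cycles $a,b$ in $\RR^3$ is the intersection number of $b$ with any $2$-chain bounded by $a$. It is symmetric, additive in each variable, and invariant under homotopies that keep the cycles disjoint. We need the following classical extension of the last property.

\begin{lemma} \label{lemm:slab}
Let $A,B$ be disjoint $2$-chains in $\RR^3 \times [0,\tau]$ with
\[ \partial A = a_0 \times \{0\} + a_1 \times \{\tau\}, \qquad \partial B = b_0 \times \{0\} + b_1 \times \{\tau\}, \]
where $a_i, b_i$ are $1$-cycles in $\RR^3$, possibly zero. Then $\lk(a_0,b_0) = \lk(a_1,b_1)$.
\end{lemma}

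\begin{proof}
By approximation we may take all chains to be polyhedral. Choose $2$-chains $F_i, G_i$ in $\RR^3$ with $\partial F_i = a_i$ and $\partial G_i = b_i$, and with $F_i$ transverse to $b_i$. The $2$-cycles
\begin{gather*}
F_0 \times \{-1\} + a_0 \times [-1,0] + A + a_1 \times [\tau,\tau+1] + F_1 \times \{\tau+1\}, \\
G_0 \times \{-2\} + b_0 \times [-2,0] + B + b_1 \times [\tau,\tau+2] + G_1 \times \{\tau+2\}
\end{gather*}
meet transversely, exactly in $(F_0 \cap b_0) \times \{-1\}$ and $(F_1 \cap b_1) \times \{\tau+1\}$. Their intersection number is thus $\lk(a_0,b_0) + \lk(a_1,b_1)$. It vanishes because $H_2(\RR^4) = 0$.
\end{proof}

\section{Technical ingredients} \label{sec:ingredients}

Throughout this section, $s \in (-1,1)$ is fixed.

\subsection{Flow through generic singularities}

Part (a) below is the nonfattening theorem of Hershkovits--White \cite{HW20} and Choi--Haslhofer--Hershkovits \cite[Theorem 1.9]{CHH22}: the level set, inner, and outer flows agree as long as the singularities of the outer flow are generic. Part (b) is the resulting uniqueness theorem for Brakke flows; see \cite[Appendix G]{CCMSa} and \cite{DH22}.

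\begin{theorem} \label{theo:generic}
\leavevmode
\begin{enumerate}
\item[(a)] In $\RR^3 \times (0,T_s)$ we have $\supp \cM_s = \{u=s\} = \partial\{u<s\} = \partial\{u>s\}$.
\item[(b)] If $T_s = \infty$, then $\cM_s$ is the only cyclic unit-regular integral Brakke flow starting at $M_s$.
\end{enumerate}
\end{theorem}

\subsection{First nongeneric singular time}

For a cyclic flow, tangent flows of density less than $2$ are modeled on smooth shrinkers. The entropy gap of Bernstein--Wang \cite[Corollary 1.2]{BW17} therefore takes the following form; see \cite[Appendix]{Whi26}.

\begin{theorem} \label{theo:gap}
There is a constant $\Theta_* \in (\sqrt{2\pi/e},2)$ such that the nongeneric singular points of $\cM_s$ are exactly the points with $t>0$ and $\Theta_{\cM_s} \geq \Theta_*$.
\end{theorem}

By upper semicontinuity, the nongeneric singular points form a compact set. So if $T_s<\infty$, one of them occurs at time $T_s$.

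\subsection{Multiplicity one}

\begin{theorem}[Bamler--Kleiner] \label{theo:bk}
If $T_s < \infty$, then every tangent flow to $\cM_s$ at a singular point at time $T_s$ is modeled on a shrinker.
\end{theorem}

Indeed, $\cM_s$ is almost regular on $[0,T_s)$ by \cite[Lemma 7.8]{BK} (see also \cite{Whi26}). By \cite[Theorem 1.2]{BK}, its tangent flows at time $T_s$ are smooth with multiplicity one at almost every negative time, and hence at every negative time by self-similarity. We use nothing from \cite{BK} about times after $T_s$, where that paper draws on \cite{CCMSa, CCS}.

\subsection{Shrinkers of genus zero}

\begin{theorem}[{Brendle \cite[Theorem 2]{Bre16}}] \label{theo:brendle}
A shrinker on which every pair of loops has mod $2$ intersection number zero is a plane, a round sphere, or a round cylinder.\footnote{Connectedness need not be assumed: apply the theorem to each component, and note that any two shrinkers on this list intersect.}
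\end{theorem}

\subsection{Loops in the complement of a level set flow}

White derived the following from the avoidance principle. It holds for the level set flow of any compact set, with no assumption on the singularities.

\begin{theorem}[{White \cite[Theorem 5.4]{Whi95}}] \label{theo:white}
Let $\tau>0$ and $W := \{u \neq s\} \cap (\RR^3 \times [0,\tau])$. Every loop in $W$ is homotopic in $W$ to a loop in $W \cap (\RR^3 \times \{0\})$.
\end{theorem}

\section{Proof of Theorems \ref{theo:main} and \ref{theo:count}} \label{sec:proof}

We first find the two linked loops.

\begin{lemma} \label{lemm:loops}
Suppose that $-1 < s_- < s < s_+ < 1$ and $T_s < \infty$. Then there are a time $\tau>0$, a ball $U \subset \RR^3$, and loops $\alpha,\beta$ in $U$ such that
\begin{enumerate}
\item[(a)] $s_- < u(\cdot,\tau) < s_+$ on $U$;
\item[(b)] $u(\cdot,\tau) < s$ on $\alpha$ and $u(\cdot,\tau) > s$ on $\beta$;
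\item[(c)] $\lk(\alpha,\beta) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{theo:gap}, $\cM_s$ has a nongeneric singular point $X = (\bx_0,T_s)$. Choose a tangent flow at $X$, along scales $\lambda_i \searrow 0$, that is not modeled on a sphere or a cylinder. By Theorem \ref{theo:bk} it is modeled on a shrinker $\Sigma$, and by unit-regularity $\Sigma$ is not a plane. So by Theorem \ref{theo:brendle}, for some $R$ there are two smooth loops in $\Sigma \cap B_R(\mathbf{0})$ that cross transversely an odd number of times.

Set $\tau := T_s - \lambda_i^2$ and $U := B_{R\lambda_i}(\bx_0)$, with $i$ large. Then (a) holds, because $u$ is continuous and $u(X) = s$. By smooth convergence, the regular part of $\cM_s$ at time $\tau$ contains two smooth loops $\gamma_1,\gamma_2 \subset U$ that cross transversely an odd number of times.

By Theorem \ref{theo:generic}(a), near a regular point at time $\tau$ the set $\{u=s\}$ is the track of a smooth flow. It cuts a small spacetime neighborhood into two connected pieces, and $u-s$ has a constant sign on each. The two signs are opposite, since the point lies in both $\partial\{u<s\}$ and $\partial\{u>s\}$. Let $\nu$ be the unit normal of the time-$\tau$ slice that points to the side where $u>s$. By compactness there is an $\eps>0$ such that, for $\bx \in \gamma_1 \cup \gamma_2$ and $0<|r|\leq\eps$,
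\begin{equation} \label{eq:sign}
\bx + r\nu(\bx) \in U \quad \text{and} \quad u(\bx + r\nu(\bx),\tau) - s \text{ has the sign of } r.
\end{equation}

Put $\gamma_j^\pm := \gamma_j \pm \eps\nu$. The band $\{\gamma_1 + r\nu : |r| \leq \eps\}$ has boundary $\gamma_1^- + \gamma_1^+$. By \eqref{eq:sign} it meets $\gamma_2$ only at the crossings of $\gamma_1$ and $\gamma_2$, and it does so transversely. Therefore
\[ 1 = \lk(\gamma_1^-,\gamma_2) + \lk(\gamma_1^+,\gamma_2) = \lk(\gamma_1^-,\gamma_2^+) + \lk(\gamma_1^+,\gamma_2^-). \]
For the second equality we slid $\gamma_2$ along the normal to $\gamma_2^\pm$, which avoids $\gamma_1^\mp$ by \eqref{eq:sign}. Thus one of the pairs $(\alpha,\beta) = (\gamma_1^-,\gamma_2^+)$ and $(\alpha,\beta) = (\gamma_2^-,\gamma_1^+)$ satisfies (c). Both satisfy (b).
\end{proof}

Write $K := K_{-1}$. For $s \in (-1,1)$, the map $\bx \mapsto (\bx,0)$ sends $K$ into $\{u<s\}$, and we define
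\[ V_s := \ker \big( H_1(K) \to H_1(\{u<s\}) \big). \]
The sets $\{u<s\}$ increase with $s$, and hence so do the subspaces $V_s$.

\begin{proposition} \label{prop:jump}
If $-1 < s_- < s < s_+ < 1$ and $T_s < \infty$, then $V_{s_-} \subsetneq V_{s_+}$.
\end{proposition}

\begin{proof}
Take $\tau, U, \alpha, \beta$ from Lemma \ref{lemm:loops}. Theorem \ref{theo:white} gives homotopies in $\{u \neq s\} \cap (\RR^3 \times [0,\tau])$ from $\alpha \times \{\tau\}$ and $\beta \times \{\tau\}$ to loops $a \times \{0\}$ and $b \times \{0\}$. Regard these homotopies as $2$-chains $A$ and $B$. Each has connected image, so
\[ A \subset \{u<s\}, \qquad B \subset \{u>s\}. \]
The foliation deformation retracts $\{u_0<s\}$ onto $K$. After extending $A$ by a homotopy at time zero, we may therefore assume that $a \subset K$. Since $A$ and $B$ are disjoint, Lemma \ref{lemm:slab} gives
\begin{equation} \label{eq:linked}
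\lk(a,b) = \lk(\alpha,\beta) = 1.
\end{equation}

As $U$ is a ball, $\alpha \times \{\tau\}$ and $\beta \times \{\tau\}$ bound $2$-chains $D$ and $E$ in $U \times \{\tau\}$, where $s_- < u < s_+$. Thus
\begin{align*}
\partial(A+D) &= a \times \{0\}, & A+D &\subset \{u<s_+\}, \\
\partial(B+E) &= b \times \{0\}, & B+E &\subset \{u>s_-\}.
\end{align*}
The first line shows that $[a] \in V_{s_+}$. Suppose that also $[a] \in V_{s_-}$. Then $a \times \{0\}$ bounds a $2$-chain $A' \subset \{u<s_-\}$, which is disjoint from $B+E$ by the second line. Apply Lemma \ref{lemm:slab} to $A'$ and $B+E$, in a slab containing both and with $a_1 = b_1 = 0$. We get $\lk(a,b) = 0$, contrary to \eqref{eq:linked}. Hence $[a] \in V_{s_+} \setminus V_{s_-}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count}]
We have $\dim H_1(K) = g$. Indeed, the Mayer--Vietoris sequence gives $\ZZ_2^{2g} \cong H_1(\partial K) \cong H_1(K) \oplus H_1(\overline{\SS^3 \setminus K})$, and the two summands have equal dimension by Alexander duality.

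Suppose that $T_s<\infty$ for $s = s_1,\dots,s_N$, listed in increasing order. Choose numbers
\[ -1 < r_0 < s_1 < r_1 < \dots < s_N < r_N < 1. \]
By Proposition \ref{prop:jump}, $V_{r_0} \subsetneq V_{r_1} \subsetneq \dots \subsetneq V_{r_N} \subset H_1(K)$, so $N \leq g$. Thus $T_s = \infty$ for all but at most $g$ values of $s$. When $T_s = \infty$, the surface $M_s$ satisfies \eqref{eq:good} by Theorem \ref{theo:generic}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Apply Theorem \ref{theo:count} to $\Phi(\bx,s) = \bx + \eps s\, \nu_{M^\circ}(\bx)$, where $\nu_{M^\circ}$ is the outward unit normal and $\eps>0$ is small. The leaf $M_s$ is the graph over $M^\circ$ of the constant function $\eps s$, and it satisfies \eqref{eq:good} for all sufficiently small $s \neq 0$.
\end{proof}

\begin{thebibliography}{CCMS24b}

\bibitem[Ang92]{Ang92} S.~Angenent, \emph{Shrinking doughnuts}, Nonlinear diffusion equations and their equilibrium states, 3, Birkh\"auser, 1992, 21--38.

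\bibitem[BK23]{BK} R.~Bamler and B.~Kleiner, \emph{On the multiplicity one conjecture for mean curvature flows of surfaces}, arXiv:2312.02106.

\bibitem[BW17]{BW17} J.~Bernstein and L.~Wang, \emph{A topological property of asymptotically conical self-shrinkers of small entropy}, Duke Math. J. \textbf{166} (2017), 403--435.

\bibitem[Bra78]{Bra78} K.~Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem[Bre16]{Bre16} S.~Brendle, \emph{Embedded self-similar shrinkers of genus $0$}, Ann. of Math. \textbf{183} (2016), 715--728.

\bibitem[CGG91]{CGG91} Y.-G.~Chen, Y.~Giga, and S.~Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33} (1991), 749--786.

\bibitem[CCMS24a]{CCMSa} O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. \textbf{237} (2024), 121--220.

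\bibitem[CCMS24b]{CCMSb} O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze, \emph{Revisiting generic mean curvature flow in $\RR^3$}, arXiv preprint, September 2024.

\bibitem[CCS23]{CCS} O.~Chodosh, K.~Choi, and F.~Schulze, \emph{Mean curvature flow with generic initial data II}, arXiv:2302.08409.

\bibitem[CHH22]{CHH22} K.~Choi, R.~Haslhofer, and O.~Hershkovits, \emph{Ancient low-entropy flows, mean-convex neighborhoods, and uniqueness}, Acta Math. \textbf{228} (2022), 217--301.

\bibitem[CS25]{CS25} A.~C.-P.~Chu and A.~Sun, \emph{Genus-one singularities in mean curvature flow}, Geom. Topol. \textbf{29} (2025), 4299--4340.

\bibitem[CM12]{CM12} T.~Colding and W.~Minicozzi, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

\bibitem[DH22]{DH22} J.~Daniels-Holgate, \emph{Approximation of mean curvature flow with generic singularities by smooth flows with surgery}, Adv. Math. \textbf{410} (2022), 108715.

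\bibitem[DHS26]{DHS26} J.~Daniels-Holgate, O.~Hershkovits, and G.~Sz\'ekelyhidi, \emph{Generic mean curvature flow has finitely many singularities}, arXiv:2610.12763.

\bibitem[ES91]{ES91} L.~C.~Evans and J.~Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. \textbf{33} (1991), 635--681.

\bibitem[HW20]{HW20} O.~Hershkovits and B.~White, \emph{Nonfattening of mean curvature flow at singularities of mean convex type}, Comm. Pure Appl. Math. \textbf{73} (2020), 558--580.

\bibitem[HMW25]{HMW25} D.~Hoffman, F.~Mart\'in, and B.~White, \emph{Generating shrinkers by mean curvature flow}, arXiv:2502.20340.

\bibitem[Hui90]{Hui90} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[Ilm94]{Ilm94} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

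\bibitem[Ilm95]{Ilm95} T.~Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint, 1995; arXiv:2601.21133.

\bibitem[Ilm03]{Ilm03} T.~Ilmanen, \emph{Problems in mean curvature flow}, problem list, 2003.

\bibitem[IW24]{IW24} T.~Ilmanen and B.~White, \emph{Fattening in mean curvature flow}, arXiv:2406.18703.

\bibitem[Sz\'e26]{Sze26} G.~Sz\'ekelyhidi, \emph{Nondegenerate neck pinches along the mean curvature flow}, arXiv:2603.11022.

\bibitem[Whi95]{Whi95} B.~White, \emph{The topology of hypersurfaces moving by mean curvature}, Comm. Anal. Geom. \textbf{3} (1995), 317--333.

\bibitem[Whi05]{Whi05} B.~White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. \textbf{161} (2005), 1487--1519.

\bibitem[Whi09]{Whi09} B.~White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. \textbf{148} (2009), 41--62.

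\bibitem[Whi26]{Whi26} B.~White, \emph{The genus-decreasing property of mean curvature flow, I}, arXiv:2601.13787.

\end{thebibliography}

\end{document}
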